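# The number of images of a multiplane gravitational lens

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2021, Perry bounded the number of images produced by point masses lying in $K$ lens planes, with $g_j$ masses in the $j$-th plane. His bound is quadratic in each $g_j$. He asked whether there is a bound linear in each $g_j$, and specifically whether $\prod(5g_j-5)$ is one. We answer both questions. The maximal number of images grows linearly in each $g_j$ when the others are fixed. The product bound fails for every $K\ge2$, and for $K\ge3$ so does every constant multiple of it. Indeed, when $K\ge 3$ and $g_2,\dots,g_{K-1}$ are fixed, the maximum has exact order $g_1g_K\min(g_1,g_K)$. The upper bounds come from complexification, Milnor fibres, the Riemann–Hurwitz formula and the slice-Bennequin inequality. We also give an explicit pair of binary lenses with 29 images.

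## 1. Introduction

A multiplane lens is a finite system of point masses placed in $K$ parallel planes between a light source and an observer. In each plane a ray is deflected by the conjugate of a rational function, so the lens equation is a chain of planar harmonic equations. Its solutions are called images. We write $N(g_1,\dots,g_K)$ for the largest possible number of nondegenerate images when the $j$-th plane carries $g_j$ masses.

For one plane, $N(1)=2$, and $N(g)=5g-5$ for $g\ge2$ by the examples of Rhie [Rh] and the theorem of Khavinson and Neumann [KN]. Petters [Pt] pointed out that this result has no multiplane analogue. The known estimates are the following.

- Perry [Pe] proved $N\le E^2+O^2$, where $E$ and $O$ are the sums of the coefficients of even and of odd degree in $\prod(1+g_jZ)$.
- An [An] obtained smaller bounds from mixed volumes. They remain quadratic in each $g_j$.
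- Keeton, Lundberg and Perry [KLP] proved $N\ge\prod(5g_j-5)$ when all $g_j\ge2$.

Perry asked whether there is an upper bound linear in each $g_j$, and more precisely whether

$$N(g_1,\dots,g_K)\le\prod_{j=1}^K(5g_j-5)\qquad\text{when all }g_j\ge2. \tag{1.1}$$

See [Pe, Concluding remarks] and [KLP, Section I]. Linear growth is also expected in [An].

We show that $N$ is linear in each variable separately, but that for $K\ge3$ it is not linear in all of them jointly. For example, $N(g,1,g)$ has order $g^3$, where the earlier estimates gave orders $g^2$ and $g^4$. Inequality (1.1) itself fails already for two planes with two masses each.

The method starts from complexification, as in El Amrani, Granger, Loeb and Tan [EGLT]. To study a harmonic germ, they complexify it and take a level curve of a linear form composed with the complexified map. They then compute the Euler characteristic of this curve through Milnor fibres and the Riemann–Hurwitz formula. We make a similar computation globally for the lens equation. To pass from the Euler characteristic to the number of images, we refine a recent argument of Lundberg, Rosen and Zhang [LRZ].

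We do not determine the exact value of $N$. It also remains open whether $N(g_1,g_2)=O(g_1g_2)$, and whether $N(g,\dots,g)=O(g^K)$ for fixed $K$.

## 2. Basic concepts and main results

Identify each lens plane with $\mathbb C$. Masses $M_{j,l}>0$ at distinct points $\xi_{j,l}$ of the $j$-th plane define

$$r_j(z)=\sum_{l=1}^{g_j}\frac{M_{j,l}}{z-\xi_{j,l}}.$$

The *lens equations* for $x=(x_1,\dots,x_K)\in\mathbb C^K$ are

$$h_{j-1}(x_j-x_{j-1})+h_j(x_j-x_{j+1})=\overline{r_j(x_j)},\qquad 1\le j\le K. \tag{2.1}$$

Here $x_{K+1}=y$ is the source and $h_0=0$. The numbers $h_1,\dots,h_K>0$ encode the distances $d_j$ from the observer to the planes, through $1/h_j=1/d_j-1/d_{j+1}$, and all positive values occur. See [An], or [KLP], whose parameters are $\varepsilon_j=h_{j-1}/h_j$.

A solution is *nondegenerate* if the real Jacobian of the system is nonzero there. By Sard's theorem, all solutions are nondegenerate for almost every $y$. We will often use the fact that finitely many nondegenerate solutions persist under a perturbation that is $C^1$-small near them.

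**Definition 2.1.** For positive integers $g_1,\dots,g_K$, let $N=N(g_1,\dots,g_K)$ be the supremum of the number of nondegenerate solutions of (2.1), over all masses, positions, distances and sources.

Small masses can be added without destroying nondegenerate solutions. Hence lenses with at most $g_j$ masses in the $j$-th plane, possibly none, give the same supremum.

**Theorem 2.2.** *Let $K\ge2$ and put $G_j=g_j+3$.*

1. *(Linear growth in each plane) For every $k$,*
$$N\le 13\,G_k\prod_{j\ne k}G_j^4. \tag{2.2}$$
*For $k=1$ and for $k=K$,*
$$N\le 24K\,G_k\prod_{j\ne k}G_j^2. \tag{2.3}$$

2. *(Two non-adjacent planes) If $|a-b|\ge2$, then*
$$N\ge 406^{-3}\,g_a\,g_b\,\min(g_a,g_b). \tag{2.4}$$

3. *(Two binary lenses) If $g_1=g_2=2$ and all $g_j\ge2$, then*
$$N\ge\frac{29}{25}\prod_{j=1}^K(5g_j-5).$$

The closest earlier result to Point 1 is the theorem of [LRZ]: a polynomial $f(z,\bar z)$ of bidegree $(n,m)$, $n>m\ge1$, with finitely many zeros has at most $(4m+1)n-5m$ of them. Their proof maps the complex curve $f=0$ to the quotient of $\mathbb P^1\times\mathbb P^1$ by complex conjugation and applies the Thom conjecture. Genus bounds of this kind were applied earlier to real curves by Mikhalkin [Mk].

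The topological input for (2.2) is essentially the theorem of [LRZ]. For (2.3) the bidegree is not enough, because our curve is very singular. Theorem 5.1 replaces the term $4nm$ by the Euler characteristic of the smooth part of the curve. This refinement makes the upper and lower bounds meet.

**Corollary 2.3.** *Fix $K\ge3$ and $g_2,\dots,g_{K-1}$. There are constants $c,C>0$ such that, for all $g_1$ and $g_K$,*
$$c\,g_1g_K\min(g_1,g_K)\le N\le C\,g_1g_K\min(g_1,g_K).$$
*In particular, for $K\ge3$ no estimate $N\le C_K(g_1\cdots g_K)^\alpha$ holds with $\alpha<3/2$.*

*Proof.* Apply (2.4) with $\{a,b\}=\{1,K\}$, and (2.3) to the outer plane that has more masses. For the last assertion, let $g_1=g_K\to\infty$. ∎

## 3. Normal forms for multiplane lenses

### 3.1. The Jacobi form

By a *Jacobi matrix* we mean a real, symmetric, positive definite, tridiagonal matrix whose entries next to the diagonal are negative. For such a matrix $Q$ and for $c\in\mathbb C^K$, consider

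$$(Qx)_j-c_j=\overline{r_j(x_j)},\qquad1\le j\le K. \tag{3.1}$$

**Lemma 3.1.** *Every system (2.1) has the form (3.1). Conversely, an affine change of each coordinate brings any system (3.1) to the form (2.1), with the same masses.*

*Proof.* The matrix of (2.1) has quadratic form $\sum_{j<K}h_j(x_j-x_{j+1})^2+h_Kx_K^2$. These matrices are exactly the Jacobi matrices whose first $K-1$ rows have sum zero.

Conversely, let $e_K$ be the last basis vector and $\lambda=Q^{-1}e_K$. By Cramer's rule,
$$\lambda_j=\frac{\det Q_{j-1}}{\det Q}\prod_{l=j}^{K-1}|Q_{l,l+1}|>0,$$
where $Q_{j-1}$ is the leading block of size $j-1$. Put $\Lambda=\operatorname{diag}(\lambda)$, substitute $x=\Lambda x'+Q^{-1}c$, and multiply the system by $\Lambda$. The residues of the $r_j$ are unchanged. The new matrix $\Lambda Q\Lambda$ has row sums $0,\dots,0,\lambda_K$. This is (2.1) with $y=0$. ∎

From now on we work with (3.1). In particular, $N$ is unchanged when the order of the planes is reversed. The next lemma is the decoupling argument of [KLP].

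**Lemma 3.2.** *For $1\le k<K$ we have $N(g_1,\dots,g_K)\ge N(g_1,\dots,g_k)\,N(g_{k+1},\dots,g_K)$. In particular, $N\ge g_1\cdots g_K$.*

*Proof.* Juxtapose two systems (3.1). Pairs of nondegenerate solutions are nondegenerate solutions of the resulting block diagonal system. They persist when $Q_{k,k+1}=Q_{k+1,k}$ is made slightly negative. The last assertion follows from $N(g)\ge g$ for one plane. ∎

### 3.2. Polynomial deflections

**Lemma 3.3.** *Let $p_1,\dots,p_K$ be polynomials. Assume that, for each $j$, either $g_j\ge2\deg p_j+3$, or $g_j\ge1$ and $p_j(z)=az$ with $a>0$. If the system $(Qx)_j=\overline{p_j(x_j)}$ has at least $\nu$ nondegenerate solutions, then so does some system (3.1) with the same $Q$ and at most $g_j$ masses in the $j$-th plane.*

*Proof.* Constants can be moved into $c$. So it is enough to approximate each $p_j$ locally uniformly by functions $r_j+\text{const}$.

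In the linear case one mass suffices, since
$$\frac{a\rho^2}{z+i\rho}+ia\rho=az+O(1/\rho)\qquad(\rho\to+\infty).$$

Now let $p=\sum_{k=0}^Da_kz^k$. Put $g=2D+3$ and $\omega=e^{2\pi i/g}$, and fix $A>2\sum|a_k|$. For $\rho\ge1$ and $0\le l<g$, place at $\rho\omega^l$ the positive mass
$$M_l=\frac1g\Big(A\rho^{D+1}-2\operatorname{Re}\sum_{k=0}^Da_k\rho^{k+1}\omega^{l(k+1)}\Big).$$
The $k$-th Taylor coefficient of $\sum_l M_l/(z-\rho\omega^l)$ is $-\rho^{-k-1}\sum_lM_l\omega^{-l(k+1)}$. It equals $a_k$ for $k\le D$, and its modulus is at most $A\rho^{D-k}$ for $k>D$. The function is therefore $p+O(1/\rho)$ on compact sets. ∎

## 4. The complex curves $X_k$ of a lens

Replace $x_j$ and $\bar x_j$ by independent variables $z_j$ and $w_j$, and write $\bar r_j(w)=\overline{r_j(\bar w)}$. The complexification of (3.1) is

$$(A_j)\quad (Qw)_j-r_j(z_j)=\bar c_j,\qquad\qquad (B_j)\quad (Qz)_j-\bar r_j(w_j)=c_j.$$

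Fix $k$ and omit the equation $(B_k)$. The *forbidden values* of $z_j$ are the poles of $r_j$. Those of $w_j$, for $j\ne k$, are the poles of $\bar r_j$. The variable $w_k$ has none. Let $\Omega\subset\mathbb C^{2K}$ be the set where no variable takes a forbidden value. Let $X_k\subset\Omega$ be the set defined by the remaining $2K-1$ equations. Each image $x$ gives a point $(x,\bar x)$ of $X_k$.

**Lemma 4.1.** *Given finitely many nondegenerate images, an arbitrarily small change of $(Q,c)$ preserves them and ensures the following.*

1. *At each of these images, the system obtained from (3.1) by freezing $x_k$ and omitting the $k$-th equation is nondegenerate.*
2. *The equations of $X_k$ have independent differentials at every point of $X_k$. In particular, $X_k$ is a smooth affine curve.*

*Proof.* Point 1. Consider the parameters $(Q+\tau I,c')$, with $(\tau,c')$ in a small ball about $(0,c)$. An image $x$ continues real analytically on this ball, and so does the Jacobian determinant of the frozen system. For $c'=c+\tau x$ the image stays at $x$, and the determinant has the form $\det(H+\tau I)$ with $H$ fixed. It is therefore not identically zero. So Point 1 holds on a dense open set of parameters.

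Point 2. The left-hand sides of the equations define a regular map $\Omega\to\mathbb C^{2K-1}$. Its critical values lie in an algebraic hypersurface. A nonzero polynomial in $(c,\bar c)$ cannot vanish on an open subset of $\mathbb C^K$, so a further small change of $c$ gives a regular value. ∎

We assume these two properties in Sections 4 and 5. The *degree* of a function on $X_k$ is the number of points in its generic fibre. Put
$$\Pi_k=G_k\prod_{j\ne k}G_j^2.$$

**Lemma 4.2.** *On $X_k$ the following hold.*

1. *The variable $w_k$ has degree at most $\Pi_k$. Every other variable $z_j$ or $w_j$ has degree at most $3\Pi_k/G_j$.*
2. *$-\chi(X_k)\le6(2K-1)\,\Pi_k$.*

*Proof.* We use the multihomogeneous Bézout theorem [MS]. Suppose that $s$ polynomials in $s$ variables are given, and that the $\alpha$-th has degree at most $d_{\alpha\beta}$ in the $\beta$-th variable. Then the number of their isolated common zeros, counted with multiplicity, is at most the permanent of $(d_{\alpha\beta})$. This permanent is at most the product of the column sums.

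Point 1. After clearing denominators, $(A_j)$ has degree at most $g_j$ in $z_j$ and at most $1$ in each of $w_{j-1},w_j,w_{j+1}$. It involves no other variable. The situation for $(B_j)$ is symmetric.

In the degree matrix of $X_k$, the column of $w_k$ thus has sum at most $3$. Every other column belonging to the $j$-th plane has sum at most $G_j$. The product of these bounds is $3\Pi_k$. Giving one variable a generic value deletes its column, and Point 1 follows.

Point 2. Consider
$$\varphi=\sum_v\Big(\alpha_v\,v+\sum_{\xi}\frac{\alpha_{v,\xi}}{v-\xi}\Big),$$
where $v$ runs over the $2K$ variables and $\xi$ over the forbidden values of $v$. The curve $X_k$ is closed in $\Omega$. Hence, at each of its finitely many punctures, one of the functions $v$ or $1/(v-\xi)$ has a pole. For generic coefficients, $\varphi$ therefore has a pole at every puncture. Then $\varphi:X_k\to\mathbb C$ is a finite branched covering. If $b$ is its total ramification, the Riemann–Hurwitz formula gives
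$$\chi(X_k)=\deg\varphi-b\ge-b.$$

Let $J$ be the Jacobian determinant of $\varphi$ together with the $2K-1$ left-hand sides. By Point 2 of Lemma 4.1, $b$ is the number of zeros of $J$ on $X_k$, with multiplicity. The column of this determinant belonging to $v$ depends only on $v$. After multiplication by $\prod_\xi(v-\xi)^2$, its entries are polynomials of degree at most $2g_j$, where $j$ is the plane of $v$. The column of $w_k$ is constant.

Add the resulting polynomial to the equations of $X_k$, and expand the permanent along the new row. The estimates of Point 1 give
$$b\le\sum_{v\ne w_k}2g_j\cdot\frac{3\Pi_k}{G_j}\le6(2K-1)\Pi_k.\qquad∎$$

## 5. Between Euler characteristic and number of images

In this section we prove Point 1 of Theorem 2.2.

### 5.1. An inequality for singular curves

On $\mathbb P^1\times\mathbb P^1$, let $\sigma(z,w)=(\bar w,\bar z)$. Its fixed set is the sphere $\Delta=\{w=\bar z\}$.

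Let $Y$ be an irreducible algebraic curve in $\mathbb P^1\times\mathbb P^1$, with smooth locus $Y^*$ and normalization $\widetilde Y$. Let $n$ and $m$ be the degrees of $z$ and $w$ on $\widetilde Y$. Denote by $t(Y)$ the number of points of $\widetilde Y$ at which the normalization map meets $\Delta$ transversally.

**Theorem 5.1.** *We have*
$$t(Y)\le-2\chi(Y^*)+3(n+m)+2|n-m|. \tag{5.1}$$
*In particular,*
$$t(Y)\le4nm+n+m. \tag{5.2}$$

We will use the following result of Rudolph [Ru], which rests on the work of Kronheimer and Mrowka [KM].

**Slice-Bennequin inequality.** *Let $F$ be a smooth compact oriented surface without closed components, properly embedded in the 4-ball. If $\partial F$ is the closure of a braid with $s$ strands and exponent sum $e$, then $\chi(F)\le s-e$.*

*Proof of Theorem 5.1.* Replacing $Y$ by $\sigma Y$ if necessary, assume $d=n-m\ge0$. Claim 2 below is the construction of [LRZ]. The singular points enter through Claims 3 and 4.

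**Claim 1.** *We may assume that $Y$ and $\sigma Y$ meet transversally, at points that are smooth on both.*

Replace $Y$ by $(\gamma\times\mathrm{id})Y$, where $\gamma$ is a Möbius transformation close to the identity. This preserves $n$, $m$ and $\chi(Y^*)$. Any finite set of transversal intersections with $\Delta$ persists.

The required property now says that $(\gamma\times\bar\gamma^{-1})Y$ is in general position with respect to $\sigma Y$. By Kleiman's transversality theorem [Kl], the translate $(\gamma\times\gamma'^{-1})Y$ is in general position for all $(\gamma,\gamma')$ outside a proper algebraic subset. Such a subset cannot contain $(\gamma,\bar\gamma)$ for all $\gamma$ in an open set. This proves the claim.

The set $Y\cap\sigma Y$ now has $n^2+m^2$ points. At a point of $Y\cap\Delta$, a vector tangent to both $Y$ and $\Delta$ is also tangent to $\sigma Y$, so it is zero. Hence $t:=t(Y)=\#(Y\cap\Delta)$.

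Define
$$\pi:\mathbb P^1\times\mathbb P^1\to\operatorname{Sym}^2\mathbb P^1=\mathbb P^2,\qquad\pi(z,w)=\{z,\bar w\}.$$
In affine coordinates, $\pi(z,w)=(z+\bar w,z\bar w)$. Its fibres are the orbits of $\sigma$. Outside $\Delta$ it is a local diffeomorphism that *reverses orientation*.

**Claim 2.** *The restriction of $\pi$ to $Y^*$ is an immersion. The only multiple points of $\pi|_Y$ are $(n^2+m^2-t)/2$ transversal double points. There is a line $\ell\subset\mathbb P^2$ that avoids these points and the images of the singular points of $Y$, and meets $\pi(Y)$ transversally in $n$ positive and $m$ negative points.*

Along $\Delta$ the kernel of $d\pi$ is $iT\Delta$. A complex line transversal to $T\Delta$ is also transversal to $iT\Delta$, which gives the immersion. Multiple points come from the pairs $\{p,\sigma p\}$ in $(Y\cap\sigma Y)\setminus\Delta$. The two branches are the images of the germs of $Y$ and $\sigma Y$ at $p$, so they are transversal.

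For $\ell$, take the set of unordered pairs containing a generic point $a$. Its equation pulls back to $(z-a)(\bar w-a)=0$. The first factor is holomorphic and has $n$ simple zeros on $Y$. The second is antiholomorphic and has $m$ other simple zeros. This proves the claim.

For a singular point $p$ of $Y$, let $B_p$ be a small Milnor ball, $L_p=Y\cap\partial B_p$ the link, and $\mu_p\ge1$ the Milnor number. The Milnor fibre has Euler characteristic $1-\mu_p$ [Mi].

**Claim 3.** *The link $L_p$ is the closure of a braid with $s-e=1-\mu_p$. Moreover,*
$$\chi(Y^*)+\sum_p(1-\mu_p)=2(n+m)-2nm. \tag{5.3}$$

Write the germ of $Y$ at $p$ in Weierstrass form, of degree $s$. Over a small circle its roots trace a braid with closure $L_p$. The exponent sum $e$ of this braid is the winding number of the discriminant. The Milnor fibre is then an $s$-sheeted covering of a disc with total ramification $e$. By Riemann–Hurwitz, $1-\mu_p=s-e$.

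A small generic perturbation of the equation of $Y$ replaces each $Y\cap B_p$ by its Milnor fibre. It produces a smooth curve of genus $(n-1)(m-1)$. This gives (5.3).

**Claim 4.** *There is a connected compact oriented surface $F$, smoothly and properly embedded in a 4-ball, with*
$$\chi(F)=\chi(Y^*)-(n^2+m^2-t)-(n+m).$$
*Its boundary is the split union of the positive torus link $T(d,d)$ and the links $L_p$, each $L_p$ having all its components reversed.*

Choose the balls $B_p$ so small that they avoid $\sigma Y$, and that $\pi$ embeds their union in $\mathbb P^2\setminus\ell$. Start from the image of the connected surface $Y\setminus\bigcup\operatorname{int}B_p$, whose Euler characteristic is $\chi(Y^*)$. Modify it in three steps.

(a) At each double point, replace the two transversal discs by an annulus compatible with their orientations. Each replacement lowers $\chi$ by $2$.

(b) After an isotopy, the surface meets a tubular neighbourhood of $\ell$ in $n+m$ fibres. Join each negative intersection point to a positive one, by disjoint arcs in $\ell$ that avoid the other intersection points. Remove small discs about the two ends of each arc, and insert the normal circle bundle over the arc. This preserves the orientation, lowers $\chi$ by $2m$ in total, and leaves $d$ positive intersections with $\ell$.

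(c) Remove a thinner open tubular neighbourhood of $\ell$. This lowers $\chi$ by $d$. What remains of $\mathbb P^2$ is a ball $B$. The surface meets $\partial B$ in $d$ positively oriented Hopf fibres, that is, in $T(d,d)$.

Call the resulting surface $F$. It lies in $W=B\setminus\bigcup\operatorname{int}\pi(B_p)$. The orientation of $\pi(\partial B_p)$ as part of $\partial W$ is opposite to its orientation as the boundary of $\pi(B_p)\subset\mathbb P^2$. Since $\pi$ also reverses orientation, the map $\pi:\partial B_p\to\partial W$ *preserves* orientation. So the part of $\partial F$ on this sphere is $L_p$ with its components reversed. It is not the mirror image of $L_p$.

Finally, join each inner sphere to $\partial B$ by disjoint arcs in $W\setminus F$, and remove thin neighbourhoods of these arcs. Arcs in dimension four are unknotted and unlinked, so the result is a 4-ball. Its boundary is the connected sum of the boundary spheres of $W$, taken away from the links. This proves the claim.

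We can now conclude. Reversing all components of a closed braid amounts to reading the braid word backwards, which preserves $s$ and $e$. The quantity $s-e$ is additive under split union. For the full twist on $d$ strands, whose closure is $T(d,d)$, it equals $2d-d^2$. The slice-Bennequin inequality and Claim 3 therefore give
$$\chi(F)\le2d-d^2+\sum_p(1-\mu_p). \tag{5.4}$$
This also holds if $\partial F$ is empty. In that case the right-hand side is $0$ and $n=m\ge1$, so step (b) has added a handle and $\chi(F)\le0$.

Substitute Claim 4 and (5.3) into (5.4), and use $d^2=n^2+m^2-2nm$. The result is (5.1). Since $\mu_p\ge1$, formula (5.3) also gives $-\chi(Y^*)\le2nm-2(n+m)$, and (5.2) follows. ∎

### 5.2. The outer planes

We prove (2.3). By symmetry we may take $k=K$. Consider a lens with $\nu$ nondegenerate images, perturbed as in Lemma 4.1.

For $j<K$, the equations $(A_j)$ and $(B_j)$ can be solved for $w_{j+1}$ and $z_{j+1}$, because $Q_{j,j+1}\ne0$. All the variables thus become regular functions of $(z_1,w_1)$ on a Zariski open set $U\subset\mathbb C^2$, defined by avoiding the forbidden values. The last equation $(A_K)$ becomes $H(z_1,w_1)=\bar c_K$. So the projection to $(z_1,w_1)$ identifies $X_K$ with a smooth level curve of $H$ in $U$.

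The images are the points of this curve on $\Delta$. An image is nondegenerate exactly when $x_1\mapsto H(x_1,\bar x_1)$ has invertible differential, that is, when the curve is transversal to $\Delta$.

Let $X'$ be a component of $X_K$, and $Y$ its closure in $\mathbb P^1\times\mathbb P^1$. Then $X'$ is $Y^*$ minus a finite set, so $-\chi(Y^*)\le-\chi(X')$. Summing (5.1) over the components and applying Lemma 4.2, we get
$$\nu\le-2\chi(X_K)+5(\deg z_1+\deg w_1)\le12(2K-1)\Pi_K+10\Pi_K\le24K\,\Pi_K.\qquad∎$$

### 5.3. An arbitrary plane

We prove (2.2). Start again with $\nu$ nondegenerate images, and project $X_k$ to the coordinates $(z_k,w_k)$.

By Point 1 of Lemma 4.1, near each image the equations $(A_j),(B_j)$ with $j\ne k$ express the other variables as holomorphic functions of $(z_k,w_k)$. By uniqueness, these functions satisfy $w_j=\bar z_j$ when $w_k=\bar z_k$. Equation $(A_k)$ becomes $H(z_k,w_k)=\bar c_k$. As in Section 5.2, nondegeneracy says that this level curve is transversal to $\Delta$. Thus the projection of $X_k$ is transversal to $\Delta$ at each of the $\nu$ images.

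Let $X'$ be a component of $X_k$ containing one of them. Its projection is nonconstant. It factors through a map of some degree $d'\ge1$ to the normalization of an irreducible curve $Y'$, with degrees $n'$ and $m'$. Each of our images on $X'$ lies over a point counted by $t(Y')$. By (5.2), there are at most $d'(4n'm'+n'+m')$ of them.

Put $D=\prod_{j\ne k}G_j^2\ge16$. Lemma 4.2 gives $\sum d'n'\le3D$ and $\sum d'm'\le G_kD$. Hence
$$\nu\le12G_kD^2+3D+G_kD\le13G_kD^2.\qquad∎$$

## 6. Models with many images

In this section we prove Point 2 of Theorem 2.2. The system
$$e^z=e^{z'}\in\mathbb R,\qquad\operatorname{Re}z=\operatorname{Re}z'$$
has a whole line of solutions $(s+2\pi ik,\ s+2\pi il)$, $s\in\mathbb R$, for every pair of integers $(k,l)$. A single small oscillating term breaks each of these lines into many points. Placing zeros along a family of lines is a familiar device for harmonic polynomials; see [W] and [Lu]. Here the family has two indices, and one lens plane supplies both an index and the oscillation.

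### 6.1. A polynomial model

**Proposition 6.1.** *Let $1\le m\le n$. There are polynomials $P$ and $R$, of degrees at most $100m$ and $100n$, such that the system*
$$P(z)=u,\qquad R(z')=u,\qquad\operatorname{Im}u=0,\qquad\operatorname{Re}z=\operatorname{Re}z' \tag{6.1}$$
*has at least $m^2n$ nondegenerate solutions $(z,u,z')\in\mathbb C^3$.*

*Proof.* Let $P$ be the Taylor polynomial of degree $100m$ of $e^z+\frac1{100}e^{(1+i)z}$, and $R$ the Taylor polynomial of degree $100n$ of $e^z$. Put
$$S_k=\{s+it:\ 0\le s\le\pi m,\ |t-2\pi k|\le1\},\qquad\eta_k=\frac{e^{-2\pi k}}{100},\qquad\delta=10^{-4}e^{-2\pi m}.$$
Throughout, $0\le k<m$ and $0\le l<n$. Note that $\delta\le\eta_k/100$.

The strips $S_k$ lie in the disc $|z|\le8m$, and the strips $S_l$ lie in $|z|\le8n$. On all of them $|e^{-z}|\le1$. For $|\zeta|\le12m$,
$$\sum_{j\ge100m}\frac{|\zeta|^j}{j!}\le2\Big(\frac{12e}{100}\Big)^{100m}\le2\cdot3^{-100m},$$
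and the same holds with $n$ in place of $m$. Since $5\cdot3^{-100m}\le\delta$, we can write
$$P=e^z\Big(1+\frac{e^{iz}}{100}+E_1\Big)\ \text{ on }S_k,\qquad R=e^z(1+E_2)\ \text{ on }S_l,$$
with $|E_1|,|E_1'|,|E_2|,|E_2'|\le\delta$.

**Claim 1.** *The strip $S_k$ contains a smooth graph $t=t_k(s)$, $0\le s\le\pi m$, along which $\operatorname{Im}P$ vanishes transversally and $P=e^{s+\varphi_k(s)}$, where*
$$|\varphi_k(s)-\eta_k\cos s|\le\eta_k/4.$$

Put $E=e^{iz}/100+E_1$ and $L=\log(1+E)$, so that $P=e^{z+L}$. On $S_k$ we have $|E|,|E'|\le2.8\,\eta_k\le0.028$. Consequently
$$|L|,\ |L'|\le3\eta_k,\qquad |L-E|\le|E|^2\le0.08\,\eta_k.$$
The function $t+\operatorname{Im}L(s+it)$ has $t$-derivative $1+\operatorname{Re}L'>0$. It takes the value $2\pi k$ at a unique point $t_k(s)$, and $|t_k(s)-2\pi k|\le0.03$. Set $\varphi_k=\operatorname{Re}L$ on this graph. Then
$$|\varphi_k(s)-\eta_k\cos s|\le(e^{0.03}-1)\eta_k+0.08\,\eta_k+\delta\le\eta_k/4.$$

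**Claim 2.** *The strip $S_l$ contains a smooth graph over $0\le s\le\pi m$, along which $\operatorname{Im}R$ vanishes transversally and $R=e^{s+\psi_l(s)}$, where $|\psi_l|\le2\delta$.*

This is the same argument, with $L=\log(1+E_2)$.

By the two claims, $\varphi_k-\psi_l$ has sign $(-1)^j$ at $s=j\pi$, for $0\le j\le m$. By Sard's theorem there is an arbitrarily small real number $\tau$ that is a regular value of all these functions. For such a $\tau$, each equation $\varphi_k(s)-\psi_l(s)=\tau$ has at least $m$ simple roots.

Replace $R$ by $e^\tau R$. Each of these roots gives a solution of (6.1) with $z\in S_k$ and $z'\in S_l$. It is nondegenerate, because the two graphs are cut out transversally and the root is simple. There are $mn$ pairs $(k,l)$, and strips with different indices are disjoint. ∎

### 6.2. Realizing the model by point masses

The factor $406^{-3}$ makes (2.4) a consequence of Lemma 3.2 when $\min(g_a,g_b)<203$. So assume $g_a,g_b\ge203$.

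Keep the planes $a$ and $b$ and one plane between them, and leave the others empty, with $c_j=0$ there. The equations of the empty planes are linear. Eliminating their variables preserves nondegeneracy. It replaces $Q$ by a Schur complement, which is again a Jacobi matrix. We may therefore assume that $K=3$, $\{a,b\}=\{1,3\}$ and, by symmetry, $g_1\le g_3$. Write
$$Q=\begin{pmatrix}a_1&-b_1&0\\-b_1&a_2&-b_2\\0&-b_2&a_3\end{pmatrix},\qquad m=\lfloor g_1/203\rfloor,\qquad n=\lfloor g_3/203\rfloor.$$

Take $P$ and $R$ from Proposition 6.1. For $\lambda>0$, put
$$p_1(x)=-\lambda b_1P(b_1x),\qquad p_2(x)=a_2x,\qquad p_3(x)=-\lambda b_2R(-b_2x).$$
In the coordinates $x_1=z/b_1$, $x_2=\lambda\bar u$, $x_3=-z'/b_2$, the system $(Qx)_j=\overline{p_j(x_j)}$ becomes
$$P(z)-u=-\frac{a_1\bar z}{\lambda b_1^2},\qquad R(z')-u=\frac{a_3\bar z'}{\lambda b_2^2},\qquad\operatorname{Im}u=\frac{\operatorname{Im}(z'-z)}{2\lambda a_2},\qquad\operatorname{Re}z=\operatorname{Re}z'.$$
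As $\lambda\to\infty$, this converges to (6.1) in $C^1$ on compact sets. For large $\lambda$ it has at least $m^2n$ nondegenerate solutions.

Fix such a $\lambda$. Since $g_1\ge200m+3$ and $g_3\ge200n+3$, Lemma 3.3 gives
$$N\ge m^2n\ge406^{-3}g_1^2g_3.\qquad∎$$

The matrix $Q$ was arbitrary. These lenses therefore exist for any prescribed distances between the planes, and they need only one mass in the middle plane.

## Appendix. Two binary lenses with 29 images

We prove Point 3 of Theorem 2.2. By Lemma 3.2 and the one-plane result, it suffices to show $N(2,2)\ge29$. Take $c=0$ and
$$Q=\begin{pmatrix}3&-1\\-1&3\end{pmatrix},\qquad r_1(x)=r_2(x)=r(x)=\frac3{x-1}+\frac3{x+1}.$$
For $x=s+it$ we have $\overline{r(x)}=us+ivt$, where
$$u=\frac{6(|x|^2-1)}{|x^2-1|^2},\qquad v=\frac{6(|x|^2+1)}{|x^2-1|^2}.$$
The lens equations read
$$s_2=(3-u_1)s_1,\quad s_1=(3-u_2)s_2,\qquad t_2=(3-v_1)t_1,\quad t_1=(3-v_2)t_2.$$
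If $s_1\ne0$, the first two say that, for some $\rho\ne0$,
$$s_2=\rho s_1,\qquad u_1=3-\rho,\qquad u_2=3-1/\rho.$$
If $t_1\ne0$, the last two say that, for some $\tau\ne0$,
$$t_2=\tau t_1,\qquad v_1=3-\tau,\qquad v_2=3-1/\tau.$$

On the coordinate axes, $q_j=r'(x_j)$ is real. The Jacobian determinant there is $J_+J_-$, where
$$J_\pm=(3\pm q_1)(3\pm q_2)-1.$$

**A. The origin.** Here $q_1=q_2=-6$, so this solution is nondegenerate.

**B. Eight further real solutions.** When $t=0$ we have $s^2=1+6/u$ and $r'=-u-u^2/3$. The condition $s_2^2=\rho^2s_1^2$ becomes
$$(1-\rho^2)(u_1u_2+18)=0.$$
So $\rho=\pm1$ or $\rho+1/\rho=28/3$. The pair $(u_1,u_2)$ is $(2,2)$, or $(4,4)$, or the two numbers $(-5\pm\sqrt{187})/3$ in either order. In each case $1+6/u_j>0$, and the two signs of $s_1$ give two solutions.

In all cases $q_1,q_2<0$, so $J_->0$. For $(2,2)$ we have $J_+=-8/9$. In the other cases $q_1,q_2<-4$, so $J_+>0$.

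**C. Eight further imaginary solutions.** When $s=0$ we have $t^2=6/v-1$ and $r'=v-v^2/3$. The condition $t_2^2=\tau^2t_1^2$ becomes
$$(1-\tau^2)(v_1v_2-18)=0.$$
So $\tau=\pm1$ or $\tau+1/\tau=-8/3$. The pair $(v_1,v_2)$ is $(2,2)$, or $(4,4)$, or the two numbers $(13\pm\sqrt7)/3$ in either order. All these values lie in $(0,6)$, so each case gives two solutions.

In the first two cases $q_1=q_2$ equals $2/3$ or $-4/3$, and $J_\pm>0$. In the others $q_1q_2=2$ and $q_1+q_2=-118/27$, so $J_\pm=10\mp118/9\ne0$.

**D. Twelve solutions off the axes.** The map $x\mapsto(u,v)$ is a diffeomorphism from each open quadrant onto
$$V=\{u^2<3(v-u)<v^2\}.$$
Its inverse is given by
$$s^2=\frac{v^2-3(v-u)}{(v-u)^2},\qquad t^2=\frac{3(v-u)-u^2}{(v-u)^2}.$$
The conditions $s_2^2=\rho^2s_1^2$ and $t_2^2=\tau^2t_1^2$ therefore become
$$8\rho(1-\tau^2)=3(\rho^2-\tau^2),\qquad 8\tau(1-\rho^2)=3(\rho^2-\tau^2).$$
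Their difference is $8(\rho-\tau)(1+\rho\tau)=0$, and $\rho-\tau=v_1-u_1>0$. So the system is equivalent to
$$\tau=-1/\rho,\qquad(\rho-1/\rho)\big(8-3(\rho+1/\rho)\big)=0.$$
The last equation has the simple positive roots $1$ and $(4\pm\sqrt7)/3$.

For $\rho=1$, both pairs $(u_j,v_j)$ equal $(2,4)\in V$. For the other two roots, $u_j\in\{(5\pm\sqrt7)/3\}$ and $v_j=u_j+8/3$. Then $u_j^2<8<v_j^2$, so both pairs again lie in $V$.

Each root gives four solutions, one for each quadrant containing $x_1$. Near such a solution, every step above is a smooth invertible change of variables or of equations. Since the roots are simple, these twelve solutions are nondegenerate.

Altogether the lens has at least $1+8+8+12=29$ nondegenerate images, whereas (1.1) would allow 25. ∎
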